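\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.00in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\val}{\textsf{Val}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\begin{document}

\title{Random Extensive Form Games with Many Players: Concentration and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $m$-player games on binary trees whose payoff profiles are drawn independently and uniformly from a convex feasible set $C$. We prove that for every $m$ the subgame perfect outcome of the alternating game concentrates around an efficient point. Our main result determines all the bargaining solutions that random games implement when $m\geq 3$: they are exactly the efficient, scale invariant solutions that are pointwise limits of continuous maps. Each of them is obtained on complete binary trees, by an assignment of players to nodes that does not depend on $C$. With two players this universality fails, and we give a necessary condition and a sufficient condition in terms of the players' payoff quantiles.
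\end{abstract}

\section{Introduction}

Backward induction assigns an outcome to every finite game of perfect information without ties. The outcome of a given game is easy to compute, but the algorithm says little about the outcome of a typical large game. One way to learn about typical games is to fix the tree and the order of moves, and to draw the payoffs at random.

Arieli and Babichenko \cite{AB} took this approach to two-player games on complete binary trees, with payoff profiles drawn uniformly from a set $C$. They proved that if the players alternate, the subgame perfect outcome concentrates around an efficient point of $C$ as the depth grows. They also found a random assignment of players to nodes whose limit outcome is a symmetric bargaining solution. Their work raises two basic questions. Does concentration survive with more than two players? And which outcomes, as functions of $C$, can arise from random games at all?

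The other work on random extensive form games that we know deals with two-player zero-sum games. Pearl \cite{Pearl} proved concentration of the value of the alternating game, and its fluctuations were found in \cite{ADN}. More recent papers treat random trees \cite{MS,FPS} and payoffs that accumulate along the play \cite{ALMSZ,ARS}. In zero-sum games the outcomes are linearly ordered. With two players the efficient outcomes still are. With three players they are not, and the players' choices among them can cycle.

We answer the first question affirmatively for every number of players. Our main theorem answers the second for three or more players. There are three elementary restrictions on the limit outcome: it is efficient, it is scale invariant, and it is a pointwise limit of continuous functions of $C$. We prove that there are no others.

\subsection{Application to Bargaining}

The Nash program seeks non-cooperative games whose equilibria yield cooperative solutions, such as those of Nash \cite{Nash} and of Kalai and Smorodinsky \cite{KS}. Subgame perfect implementations are known for particular solutions and families of solutions \cite{Moulin,Howard,Miyagawa,Peitler}, in games where the players propose outcomes. The general theorems on subgame perfect and virtual implementation \cite{MR,AS} use mechanisms in which the players report preferences and the designer selects outcomes that test the reports.

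The designer of a random game is much weaker. She cannot name any outcome or ask for any report. She can only fix a tree, decide who moves at each node, and place an independent random outcome at each leaf. It was asked in \cite{AB} whether such a designer can implement some \emph{standard} solution, that is, one that is efficient, symmetric and scale invariant. We show that with three or more players she can implement every continuous standard solution, and also discontinuous ones such as the relative utilitarian solution.

With two players she cannot. A symmetric solution that she can implement must give each player at least his median payoff in $C$. Guarantees of this kind appear in the study of two-agent compromise \cite{CEK,EN}, and the need for an additional condition with two agents is familiar from Nash implementation \cite{DS}. Conversely, we show that guaranteeing each player a payoff in his top third is enough.

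\subsection{Outline of the Results}\label{sec:outline}

There are $m\geq2$ players. We write $x\gg y$ if $x_i>y_i$ for all $i$. The unit vectors of $\rset^m$ are $e_1,\dots,e_m$, their sum is $\one$, and $\|\cdot\|$ is the maximum norm.

A \emph{game form} $T$ is a finite binary tree with a player assigned to each non-terminal node. It is \emph{complete of depth $n$} if all its leaves have depth $n$. Let $C\subset\rset^m$ be compact and convex with non-empty interior, and let $\mu_C$ be the uniform distribution on $C$. Draw the payoff profiles at the leaves independently from $\mu_C$. Almost surely there are no ties, and we denote by $\val(T,C)$ the payoff profile of the unique subgame perfect equilibrium. A sequence of values \emph{concentrates around} $z$ if it converges to $z$ in probability.

\begin{definition}\label{def:problem}
A \emph{problem} is a compact convex set $C\subset\rset^m_+$ with non-empty interior such that, whenever $x\in C$, $0\leq y\leq x$ and $y\neq x$, we have $y\in C$ and $z\gg y$ for some $z\in C$. It is \emph{normalized} if $\max_{x\in C}x_i=1$ for all $i$. Problems carry the Hausdorff metric. A \emph{domain} $\D$ is a set of problems that is closed under rescaling of the axes and whose normalized members form a countable union of compact sets.
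\end{definition}

Thus problems are the usual strictly comprehensive bargaining sets, with disagreement point $0$. The main example of a domain is the \emph{Lipschitz domain}. It consists of the problems for which there is $\lambda\geq 1$ such that $x-se_i+(s/\lambda)e_j\in C$ whenever $x\in C$, $i\neq j$ and $0\leq s\leq x_i$. (For fixed $\lambda$ the normalized ones form a compact set, by the Blaschke selection theorem.) For two players this is the condition on the frontier that is used for the bargaining theorem of \cite{AB}. Any countable collection of further problems, with their rescalings, may be added to a domain.

A \emph{solution} on $\D$ is a map $\phi$ with $\phi(C)\in C$. It is \emph{efficient} if $\phi(C)$ is always Pareto efficient, and \emph{scale invariant} if it commutes with rescaling of the axes.

\begin{definition}
A solution $\phi$ is \emph{implementable} if there is one sequence of game forms $(T_n)$ such that $\val(T_n,C)$ concentrates around $\phi(C)$ for every $C\in\D$. It is \emph{admissible} if it is efficient, scale invariant, and a pointwise limit of continuous maps from $\D$ to $\rset^m$.
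\end{definition}

Our results are as follows.
\begin{itemize}
\item For every $m$, the value of the alternating game concentrates around a weakly efficient point (Theorem \ref{th:alt}).
\item For $m\geq3$, a solution is implementable if and only if it is admissible, and complete trees suffice (Theorem \ref{th:main}).
\item For $m=2$, let $s_i$ be the supremum over problems of the probability that Player $i$ prefers a random outcome to the solution. An admissible solution is implementable only if $s_1+s_2\leq1$, and it is implementable if $s_1+s_2+\sqrt{s_1s_2}\leq1$ (Theorem \ref{th:two}).
\end{itemize}

Section \ref{sec:alt} treats the alternating game. Section \ref{sec:menu} reduces implementation on a domain to implementation on pairs of problems. Sections \ref{sec:three} and \ref{sec:two} solve the resulting questions about pairs.

\section{The Alternating Game}\label{sec:alt}

In this section $C\subset\rset^m$ is any compact convex set with non-empty interior. We write $x\vee_i y$ for the one of $x,y$ that Player $i$ prefers. Likewise, $T\vee_iT'$ is the game form in which Player $i$ chooses between $T$ and $T'$. Expressions without brackets are read from left to right.

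We first note that concentration always implies weak efficiency.

\begin{lemma}\label{lem:eff}
If $\val(T_n,C)$ concentrates around $z$, then no $y\in C$ satisfies $y\gg z$.
\end{lemma}
\begin{proof}
The value of $T$ has a density $h_T$ with respect to $\mu_C$ that is non-decreasing in every coordinate. Indeed, $h_T=1$ for a single leaf, and
\[
h_{T\vee_iT'}(x)=h_T(x)\Pr(\val(T',C)_i<x_i)+h_{T'}(x)\Pr(\val(T,C)_i<x_i).
\]
Suppose that $y\gg z$ for some $y\in C$. We may take $y$ in the interior of $C$. For a small ball $B$ around $z$, the translate $B+y-z$ lies in $C$ and is disjoint from $B$. By monotonicity it is at least as likely as $B$. Hence $\Pr(\val(T,C)\in B)\leq\frac12$ for every $T$, a contradiction.
\end{proof}

Fix a sequence of players $i_1,i_2,\dots$ and a number $L$ such that every player appears among any $L$ consecutive terms. The \emph{alternating game} $A_n$ is the complete game form of depth $n$ in which Player $i_k$ controls all the nodes at depth $n-k$. The basic example is the cyclic order $1,2,\dots,m,1,2,\dots$

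\begin{theorem}\label{th:alt}
For every $m$, $\val(A_n,C)$ concentrates around a weakly Pareto efficient point of $C$.
\end{theorem}

As in \cite{AB}, we follow a quantile of each player's payoff that increases with the depth. The two-player argument then uses the fact that this quantile is above the median, which fails for more players. We use log-concavity instead. We need two standard facts: marginals of log-concave functions are log-concave \cite{Prekopa}, and a log-concave density on $\rset$ with standard deviation $\sigma$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{LV}.

\begin{proof}
Let $f_n$ be the Lebesgue density of $\val(A_n,C)$, and let $F_n^i$ be the distribution function of its $i$th coordinate. Then
\begin{equation}\label{eq:rec}
f_{n+1}(x)=2F_n^{i}(x_i)f_n(x),\qquad\text{where } i=i_{n+1}.
\end{equation}
The density $f_0$ is log-concave because $C$ is convex. If $f_n$ is log-concave, then so is $F^i_n(t)=\int 1_{\{x_i\leq t\}}f_n(x)\,dx$, and hence so is $f_{n+1}$. Thus all the densities $f_n$ and their marginals are log-concave.

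Fix a player $i$, and let $n_1<n_2<\cdots$ be the values of $n$ with $i_{n+1}=i$. A move of Player $i$ squares $F^i$, and by \eqref{eq:rec} any move at most doubles the probability of any set. Since $n_{k+1}-n_k\leq L$,
\[
F^i_{n_{k+1}}\leq2^{L-1}\big(F^i_{n_k}\big)^2.
\]
Put $p=2^{-L}$. Let $q_k$ be the $p$-quantile of $F^i_{n_k}$, and let $\sigma_k$ be its standard deviation. The last inequality gives $F^i_{n_{k+1}}(q_k)\leq p/2$. Therefore $q_{k+1}>q_k$, and
\[
\frac p2\leq F^i_{n_{k+1}}(q_{k+1})-F^i_{n_{k+1}}(q_k)\leq\frac{q_{k+1}-q_k}{\sigma_{k+1}}.
\]
The sequence $(q_k)$ is bounded, so it converges to some $z_i$, and $\sigma_k\to0$. By Chebyshev's inequality the mean of $F^i_{n_k}$ is within $\sigma_k/\sqrt p$ of $q_k$. Hence Player $i$'s payoff converges in probability to $z_i$ along $(n_k)$. Since $f_{n+1}\leq2f_n$ and the gaps are bounded, it converges along the whole sequence. This holds for every $i$, and Lemma \ref{lem:eff} completes the proof.
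\end{proof}

\section{Menu Games}\label{sec:menu}

From now on $C$ is a problem in the sense of Definition \ref{def:problem}. Equilibrium outcomes commute with rescaling of the axes, so it suffices to implement a scale invariant solution on normalized problems. A normalized problem contains the unit simplex and is contained in the unit cube. Throughout, $\K$ denotes a compact set of normalized problems.

\subsection{The Pareto frontier}

We record three elementary facts.
\begin{enumerate}
\item[(F1)] A point of $C$ that is not strictly dominated is efficient. Consequently, if $C_k\to C$ and $z^k\to z$ with $z^k$ efficient in $C_k$, then $z$ is efficient in $C$.
\item[(F2)] For every $\K$ and $\varepsilon>0$ there is $\delta\in(0,1)$ with the following property. If $C\in\K$, $z$ is efficient in $C$, $x\in C$ and $x\geq z-\delta\one$, then $\|x-z\|\leq\varepsilon$.
\item[(F3)] For $i\neq j$, let the \emph{edge} $E_{ij}(C)$ be the set of efficient points whose coordinates outside $\{i,j\}$ vanish. For each $s\in[0,1]$ it has a unique point $c_{ij}(C,s)$ with $i$th coordinate $s$. This point is continuous in $(C,s)$. As $s$ increases it moves from $e_j$ to $e_i$, and its $j$th coordinate strictly decreases.
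\end{enumerate}
The first statement of (F1) is part of Definition \ref{def:problem}. The second holds because strict domination is an open condition. If (F2) failed, a limit of counterexamples would contradict (F1). For (F3), maximize $r$ subject to $se_i+re_j\in C$. The resulting point is not strictly dominated, so it is efficient. Uniqueness and monotonicity hold because efficient points do not dominate one another, and continuity follows from uniqueness and (F1).

\begin{lemma}\label{lem:adm}
For every $m$, an implementable solution is admissible. On normalized problems, an admissible solution is a pointwise limit of continuous efficient solutions.
\end{lemma}
\begin{proof}
Let $(T_n)$ implement $\phi$. Scale invariance is clear, and efficiency follows from Lemma \ref{lem:eff} and (F1). The map $C\mapsto\mu_C$ is continuous in total variation, so the maps $C\mapsto\mathbb E\,\val(T_n,C)$ are continuous. They converge pointwise to $\phi$.

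Now let $\phi$ be admissible, and let $f_n\to\phi$ with $f_n$ continuous. For $x\in\rset^m_+\setminus\{0\}$, let $\pi(C,x)$ be the last point of $C$ on the ray through $x$. It is the only efficient point on this ray, so $\pi$ is continuous by (F1). The solutions $\phi_n(C)=\pi(C,f_n(C)^++\one/n)$ are continuous and efficient, and they converge to $\pi(C,\phi(C))=\phi(C)$.
\end{proof}

\subsection{Menus and quantiles}

In order to obtain complete trees later, we allow leaves that are not uniform. A \emph{draw} assigns to each normalized problem $C$ an absolutely continuous probability measure with support $C$, continuously in total variation. We fix a collection of draws, and one \emph{reference draw} $\nu$ among them. A \emph{game} is a game form with a draw from the collection attached to each leaf, the leaves being independent. We write $\Pr_C$ for probabilities when the game is played on $C$. The law of the value of a game is absolutely continuous, and it is continuous in $C$ in total variation. A choice among several options is always understood as a sequence of binary choices by the same player.

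Let $G$ be a game, $i\neq j$, $\theta\in(0,1)$ and $N\geq1$, and put $M=\lceil\theta^{-N}\rceil$. In the \emph{menu game} over $G$, Player $j$ chooses one of $M$ menus. Each menu consists of $N$ independent copies of $G$, and Player $i$ then chooses a copy from the selected menu. This is an amplification scheme in the tradition of \cite{MoSh,Valiant}, and a random counterpart of the shortlisting procedure of \cite{CEK}. If $X$ is the value of $G$ and $Z$ is the value of the menu game, then for every $s$
\begin{equation}\label{eq:menu}
\Pr(Z_i\leq s)\leq M\Pr(X_i\leq s)^N,\qquad
\Pr(Z_j\leq s)\leq\exp\big(-M\Pr(X_j>s)^N\big).
\end{equation}
Indeed, $Z_i\leq s$ requires a menu all of whose copies give Player $i$ at most $s$. Also, $Z_j>s$ as soon as some menu has only copies that give Player $j$ more than $s$. As $N\to\infty$, the first bound tends to $0$ if $\Pr(X_i\leq s)<\theta$, and the second does if $\Pr(X_j>s)>\theta$.

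Let $F^C_i$ be the distribution function of $x_i$ under $\nu_C$. It is an increasing homeomorphism of $[0,1]$.

\begin{lemma}\label{lem:quant}
Let $G$ be a single leaf with the reference draw. On every normalized $C$, as $N\to\infty$, the value of the menu game concentrates around the point $z\in E_{ij}(C)$ with $F_i^C(z_i)=\theta$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. By \eqref{eq:menu}, $Z_i>z_i-\delta$ with probability tending to $1$. Choose $w\in E_{ij}(C)$ with $w_i>z_i$ and $w_j>z_j-\delta$, and choose $s\in(z_i,w_i)$. The set $A=\{x\in C:x_i>s,\ x_j>z_j-\delta\}$ is a neighborhood of $w$ in $C$, so $\nu_C(A)>0$. Player $i$'s choice from a given menu lies in $A$ with probability at least $\nu_C(A)F^C_i(s)^{N-1}$. Since $F^C_i(s)>\theta$, the product of this number and $M$ tends to infinity. Hence $Z_j>z_j-\delta$ with probability tending to $1$. The other coordinates of $z$ vanish, so (F2) applies.
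\end{proof}

\subsection{Pairs of problems}

Fix normalized problems $C$ and $C'$. A pair $(X,X')$ of random points, or rather of their laws, is \emph{attainable} if there is one sequence of games whose values converge weakly to $X$ on $C$ and to $X'$ on $C'$. Put $\Phi_i=(F_i^{C'})^{-1}\circ F_i^C$. We use three rules.
\begin{enumerate}
\item[(R1)] Weak limits of attainable pairs are attainable.
\item[(R2)] Let $(X,X')$ and $(Y,Y')$ be attainable and independent. Suppose that almost surely $X_i=Y_i$ only if $X=Y$, and likewise for $X',Y'$. Then $(X\vee_iY,\,X'\vee_iY')$ is attainable.
\item[(R3)] The \emph{matched pair} $\big(c_{ij}(C,s),\,c_{ij}(C',\Phi_i(s))\big)$ is attainable for all $i\neq j$ and $s\in[0,1]$.
\end{enumerate}
Rule (R1) is a diagonal argument, (R2) is the continuous mapping theorem, and (R3) follows from Lemma \ref{lem:quant} and (R1).

On an edge, $\vee_i$ and $\vee_j$ act as a maximum and a minimum. The next proposition exploits this by adapting the proof of the lattice form of the Stone--Weierstrass theorem \cite{Stone}.

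\begin{proposition}\label{pro:patch}
Let $z:\K\to\rset^m$ be continuous, with $z(C)\in E_{ij}(C)$ for all $C$. Suppose that for every ordered pair of distinct $C,C'\in\K$ there is an attainable pair of points $(x,x')$ with $x_j\geq z_j(C)$ and $x'_i\geq z_i(C')$. Then for every $\varepsilon>0$ there is a game whose value $Z$ satisfies
\[
\Pr\nolimits_C(\|Z-z(C)\|>\varepsilon)\leq\varepsilon\qquad\text{for all }C\in\K.
\]
\end{proposition}
\begin{proof}
By (R3) the hypothesis also holds for $C=C'$. Take $\delta$ from (F2). For every ordered pair $(C,C')$ there is a game $G_{CC'}$ whose value $X$ satisfies
\[
\Pr\nolimits_D(X_j>z_j(D)-\delta)>\tfrac23\ \text{ for }D=C,\qquad
\Pr\nolimits_D(X_i\leq z_i(D)-\delta)<\tfrac13\ \text{ for }D=C'.
\]
Both probabilities are continuous in $D\in\K$. So the first inequality holds on an open neighborhood $U_{CC'}$ of $C$, and the second on an open neighborhood $V_{CC'}$ of $C'$.

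For each $C$, choose a finite set $I(C)$ such that the sets $V_{CC'}$, $C'\in I(C)$, cover $\K$. Let $U_C$ be the intersection of the sets $U_{CC'}$, $C'\in I(C)$. Choose a finite set $I$ such that the sets $U_C$, $C\in I$, cover $\K$. Consider the following game. Player $j$ chooses $C\in I$, Player $i$ chooses $C'\in I(C)$, and then the menu game over $G_{CC'}$ with $\theta=\frac12$ is played. Let $Z^{CC'}$ be the value of this menu game.

There are finitely many menu games. By \eqref{eq:menu} we can therefore take $N$ so large that, on every $D\in\K$, with probability at least $1-\varepsilon$ all of the following hold:
\[
Z^{CC'}_j>z_j(D)-\delta\ \text{ whenever }D\in U_{CC'},\qquad
Z^{CC'}_i>z_i(D)-\delta\ \text{ whenever }D\in V_{CC'}.
\]
On this event, Player $j$ secures more than $z_j(D)-\delta$ by choosing $C$ with $D\in U_C$. Whichever $C$ he chooses, Player $i$ secures more than $z_i(D)-\delta$ by choosing $C'$ with $D\in V_{CC'}$. Hence $Z\geq z(D)-\delta\one$, and (F2) applies.
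\end{proof}

\section{Three or More Players}\label{sec:three}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $m\geq3$, and let $\phi$ be a solution on a domain $\D$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is implementable.
\item[(b)] $\phi$ is implemented by a sequence $(T_n)$ in which $T_n$ is complete of depth $n$.
\item[(c)] $\phi$ is admissible.
\end{enumerate}
\end{theorem}

In (b) the tree and the distribution of the payoffs are the same as in the alternating game. Only the assignment of players to nodes differs. We give an application before turning to the proof.

\subsection{Application to Bargaining}

The \emph{relative utilitarian} solution maximizes $\sum_ix_i$ on normalized problems (see \cite{Peitler}) and is extended by scale invariance. We break ties by taking the maximizer of least Euclidean norm.

\begin{corollary}\label{cor:three}
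For $m\geq3$, every continuous standard solution is implementable on complete binary trees. So is the relative utilitarian solution.
\end{corollary}
\begin{proof}
The first statement is immediate from Theorem \ref{th:main}. On normalized problems, the maximizer of $\sum_ix_i-\frac1n\sum_ix_i^2$ is unique and continuous in $C$. It converges to the relative utilitarian solution, which is therefore admissible.
\end{proof}

Probabilities here are normalized Lebesgue measures. So for each of these solutions and each $C\in\D$, all but a vanishing fraction of the games with form $T_n$ and payoffs in $C$ have an equilibrium outcome close to $\phi(C)$.

\subsection{Proof of Theorem \ref{th:main}}

By Lemma \ref{lem:adm}, it remains to prove that (c) implies (b). There are three steps. We construct draws that complete trees of every large depth can simulate. We show that games built from these draws can send any two distinct problems to any two distinct vertices $e_j,e_i$. Finally, we use points on the edges to reach the rest of the frontier.

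Fix players $k\neq l$. Let $D_n$ be the complete game form of depth $n$ in which Player $l$ controls every node. Let $S_0^{kl}$ be a single leaf, and let $S^{kl}_{n+1}=S^{kl}_n\vee_kD_n$. Then $S^{kl}_n$ is complete of depth $n$. The point of the construction is that for large $n$ the option $D_n$ is almost worthless to Player $k$.

\begin{lemma}\label{lem:source}
The law of $\val(S^{kl}_n,C)$ converges in total variation, uniformly on every $\K$, to a draw $\nu^{kl}_C$. If $i\notin\{k,l\}$, then under $\nu_C^{kl}$ the conditional law of $x_i$ given $x_{-i}$ is uniform on the interval $\{s:(s,x_{-i})\in C\}$.
\end{lemma}
\begin{proof}
Let $Y,X^0,X^1,\dots$ be independent, with $Y\sim\mu_C$ and $X^r$ distributed as $\val(D_r,C)$. We may take $\val(S^{kl}_n,C)$ to be Player $k$'s favorite among $Y,X^0,\dots,X^{n-1}$.

Fix $t>0$. By (F2) applied to $z=e_l$, there is $\delta$ such that, for $C\in\K$ and $x\in C$, $x_l>1-\delta$ implies $x_k\leq t$. Since $C$ lies between the unit simplex and the unit cube, $\mu_C(x_l>1-\delta)\geq\delta^m/m!$ and $\mu_C(x_k\leq t)\leq m!\,t$. Hence
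\begin{equation}\label{eq:tail}
\Pr(X^r_k>t)\leq(1-\delta^m/m!)^{2^r}.
\end{equation}
So the favorite changes after time $n$ with probability at most $m!\,t+\sum_{r\geq n}(1-\delta^m/m!)^{2^r}$. Taking first $t$ small and then $n$ large proves uniform convergence. The limit is therefore absolutely continuous, and continuous in $C$.

Given $Y=y$ with $y_k>0$, the favorite is always $y$ with probability $\prod_r\Pr(X_k^r<y_k)$. Every factor is positive, so by \eqref{eq:tail} the product is positive. Thus $\nu_C^{kl}$ has support $C$.

Finally, the eventual favorite is one of countably many independent uniform leaves, and its identity is determined by the $k$th and $l$th coordinates of the leaves. Conditioning on all coordinates of all leaves except the $i$th ones gives the last statement.
\end{proof}

For the rest of this section the collection of draws is $\{\nu^{kl}:k\neq l\}$, and the reference draw is $\nu^{12}$. Given a game, replace each leaf at depth $d$ that carries the draw $\nu^{kl}$ by the game form $S^{kl}_{n-d}$. For large $n$ this gives a complete game form of depth $n$. By Lemma \ref{lem:source}, its value with uniform leaves converges in total variation to the value of the game, uniformly on $\K$. Hence we may work with games.

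The next lemma says that two distinct problems can be told apart using quantiles alone. Let $\Phi(t)=(\Phi_1(t_1),\dots,\Phi_m(t_m))$.

\begin{lemma}\label{lem:diff}
If $C\neq C'$ are normalized, then there are $k\neq l$ and $t\in(0,1)^m$ such that $\nu^{kl}_C(x\gg t)\neq\nu^{kl}_{C'}(x\gg\Phi(t))$.
\end{lemma}
\begin{proof}
Otherwise the homeomorphism $\Phi$ of the cube carries $\nu^{kl}_C$ to $\nu^{kl}_{C'}$ for all $k\neq l$. Fix $i$. Since $m\geq3$, we can choose $k$ and $l$ different from $i$. Under $\nu^{kl}_C$, given $x_{-i}$, the coordinate $x_i$ is uniform on some interval $[0,r]$. By Lemma \ref{lem:source} for $C'$, the variable $\Phi_i(x_i)$ is then also uniform on an interval. Hence $\Phi_i$ is linear on $[0,r]$. As $\nu^{kl}_C$ has support $C$, this holds for values of $r$ arbitrarily close to $1$. Since $\Phi_i(1)=1$, the map $\Phi_i$ is the identity. So $\Phi$ is the identity, and comparing supports gives $C=C'$.
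\end{proof}

We now describe the construction that is special to $m\geq3$. Read the players' indices modulo $m$. For $t\in(0,1)^m$ put $c^i=c_{i,i-1}(C,t_i)$. Then $c^i_i=t_i>0$, and $c^i_{i+1}=0$ because $i+1\notin\{i,i-1\}$. For a random point $Y$ with an absolutely continuous law, consider the \emph{filter}
\begin{equation}\label{eq:filter}
W=Y\vee_1c^1\vee_2c^2\cdots\vee_mc^m.
\end{equation}
If $Y\gg t$, nobody rejects $Y$, and $W=Y$. Otherwise, almost surely, some Player $i$ replaces $Y$ by $c^i$. The next player gets nothing from $c^i$ and replaces it by $c^{i+1}$, and so on. In this case $W=c^m$, and $c^m_1=0$.

\begin{proposition}\label{pro:sep}
If $C\neq C'$ are normalized, then $(e_j,e_i)$ is attainable for all $i\neq j$.
\end{proposition}
\begin{proof}
Take $k,l,t$ from Lemma \ref{lem:diff}, and denote the two probabilities by $p$ and $p'$. The statement is symmetric in $C$ and $C'$, so we may assume that $p>p'$.

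Apply the filter \eqref{eq:filter} to a leaf with the draw $\nu^{kl}$, using matched pairs. On $C'$ its thresholds are then $\Phi(t)$. Let $v=c_{12}(C,t_1)$ and $u=c_{12}(C,s)$, where $0<s<t_1$, and form $W\vee_1u\vee_2v$, again with matched pairs. If $Y\gg t$, then Player 1 keeps $Y$. Since $Y_1>v_1$ we have $Y_2<v_2$, so Player 2 takes $v$. Otherwise Player 1 replaces $c^m$ by $u$, and Player 2 keeps $u$. The same happens on $C'$.

Let $s\to0$, and let $v'$ be the point matched with $v$. By (R1)--(R3) the following pair is attainable: on $C$, the point $v$ with probability $p$ and $e_2$ otherwise; on $C'$, the point $v'$ with probability $p'$ and $e_2$ otherwise. Form the menu game over this pair, with $\theta\in(p',p)$ and with Player 1 choosing the menu. On $C$ its value is $v$ if some menu contains only $v$, and is $e_2$ otherwise; similarly on $C'$. Letting $N\to\infty$ shows that $(v,e_2)$ is attainable.

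Next we show how to change one entry of a pair. Suppose that a pair of points $(x,x')$ is attainable, that $x_a>0=x'_a$, and that $b\neq a$. Let Player $a$ choose between this pair and the matched pair $\big(c_{ab}(C,s),c_{ab}(C',\Phi_a(s))\big)$, where $0<s<x_a$. He keeps $x$ on $C$ and gives up $x'$ on $C'$. Letting $s\to0$ shows that $(x,e_b)$ is attainable. The same rule holds with the roles of $C$ and $C'$ exchanged.

Since $v_1>0$, the rule turns $(v,e_2)$ into $(v,e_3)$. Since $v_3=0$, it turns $(v,e_3)$ into $(e_1,e_3)$. In a pair of distinct vertices, the rule replaces either entry by any vertex that differs from the other entry. As there are at least three vertices, every ordered pair of distinct vertices is reached.
\end{proof}

\begin{proposition}\label{pro:uniform}
Let $\phi$ be a continuous efficient solution on $\K$. For every $\varepsilon>0$ there is a game whose value $Z$ satisfies $\Pr_C(\|Z-\phi(C)\|>\varepsilon)\leq\varepsilon$ for all $C\in\K$.
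\end{proposition}
\begin{proof}
Take $\delta$ from (F2), and put
\[
\eta=\frac{\delta}{8m},\qquad t(C)=\Big(1-\frac\delta2\Big)\phi(C)+2\eta\one.
\]
The point $t(C)+2\eta\one$ is a convex combination of $\phi(C)$ and $\one/m$, so it belongs to $C$. Therefore $\nu_C(x\gg t(C)+\eta\one)$ is positive. It is continuous in $C$, so it is at least some $p>0$ on $\K$. Choose $N$ with $(1-p)^N\leq\varepsilon/2$.

The point $c^i(C)=c_{i,i-1}(C,t_i(C))$ lies on an edge and is continuous in $C$. By Proposition \ref{pro:sep}, the hypothesis of Proposition \ref{pro:patch} holds for every such map. So there is a game $G^i$ whose value, on every $C\in\K$, is at distance less than $\eta$ from $c^i(C)$ with probability at least $1-\varepsilon/(2mN)$. Let Player 1 choose among $N$ independent copies of the game
\[
Y\vee_1G^1\vee_2G^2\cdots\vee_mG^m,
\]
where $Y$ is a leaf with the reference draw. Let $Z$ be the resulting value.

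Fix $C\in\K$. With probability at least $1-\varepsilon$, all $mN$ subgames $G^i$ have values at distance less than $\eta$ from their targets, and some copy has $Y\gg t(C)+\eta\one$. Assume this event. The value of $G^i$ gives Player $i$ more than $t_i(C)-\eta\geq\eta$, and gives Player $i+1$ less than $\eta$. As in \eqref{eq:filter}, each copy therefore ends in one of two ways:
\begin{itemize}
\item its leaf $Y$ is never rejected, and then $Y\gg t(C)-\eta\one\geq\eta\one$; or
\item its value is that of $G^m$, which gives Player 1 less than $\eta$.
\end{itemize}
A copy with $Y\gg t(C)+\eta\one$ ends in the first way. Hence Player 1 chooses a copy that ends in the first way, and $Z\geq t(C)-\eta\one\geq\phi(C)-\delta\one$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\phi$ be admissible, and let $\phi_k\to\phi$ be the continuous efficient solutions of Lemma \ref{lem:adm}. Write the set of normalized problems in $\D$ as the union of an increasing sequence of compact sets $\K_k$. By Proposition \ref{pro:uniform} and the paragraph following Lemma \ref{lem:source}, there are $n_1<n_2<\cdots$ such that for every $n\geq n_k$ some complete game form $T_{k,n}$ of depth $n$ satisfies
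\[
\Pr\big(\|\val(T_{k,n},C)-\phi_k(C)\|>1/k\big)\leq1/k\qquad\text{for all }C\in\K_k.
\]
Put $T_n=T_{k,n}$ for $n_k\leq n<n_{k+1}$, and define $T_n$ arbitrarily for $n<n_1$. This sequence implements $\phi$.
\end{proof}

\section{Two Players}\label{sec:two}

In Proposition \ref{pro:sep} the third player made it possible to reverse a pair of outcomes. With two players there is an obstruction. For a solution $\phi$ on $\D$, define
\[
s_i=\sup_{C\in\D}\mu_C\big(x_i>\phi_i(C)\big).
\]

\begin{theorem}\label{th:two}
Let $m=2$, and let $\phi$ be an admissible solution.
\begin{enumerate}
\item[(a)] If $\phi$ is implementable, then $s_1+s_2\leq1$.
\item[(b)] If $s_1+s_2+\sqrt{s_1s_2}\leq1$, then $\phi$ is implementable.
\end{enumerate}
\end{theorem}

When $s_1=s_2=s$, the necessary condition is $s\leq\frac12$ and the sufficient condition is $s\leq\frac13$.

\subsection{Application to Bargaining}

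\begin{corollary}
Let $m=2$, and let $\D$ be the Lipschitz domain. The relative utilitarian solution is not implementable, and neither are some continuous standard solutions. The Kalai--Smorodinsky and Nash solutions are implementable.
\end{corollary}
\begin{proof}
Let $C$ be the convex hull of $0,e_1,e_2$ and $(\varepsilon,1-\varepsilon/2)$. The last point is the unique maximizer of $x_1+x_2$, and for small $\varepsilon$ it gives Player 1 less than his median payoff. By symmetry, $s_1=s_2>\frac12$ for the relative utilitarian solution. The same is then true of the continuous standard solution that maximizes $x_1^\rho+x_2^\rho$ on normalized problems, if $\rho<1$ is close to $1$.

The other two solutions are continuous and standard, so it suffices to check that $s_1\leq\frac13$. For the Nash solution, rescale so that $\phi(C)=(1,1)$. Then $C$ contains the unit square and lies below the line $x_1+x_2=2$, so $\mu_C(x_1>1)\leq\frac13$.

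For the Kalai--Smorodinsky solution, let $C$ be normalized and write $\phi(C)=(t,t)$, where $t=1/(1+k)$ and $0<k\leq1$. The frontier lies above the line $x_2=1-kx_1$ for $x_1\leq t$, and below it for $x_1\geq t$. Hence
\[
\mu_C(x_1\leq t)\geq\frac{t-kt^2/2}{1-k/2}=\frac{2+k}{2+3k-k^3}\geq\frac23,
\]
because $2-3k+2k^3\geq2-\sqrt2$ on $[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{th:two}}

\begin{proof}[Proof of part (a)]
Suppose that $s_1+s_2>1$. Then there are $C,C'\in\D$ and numbers $t>\phi_1(C)$ and $t'>\phi_2(C')$ such that the inequality
\[
\Pr(\val(T,C)_1>t)+\Pr(\val(T,C')_2>t')\geq1
\]
holds when $T$ is a single leaf. We claim that it holds for every $T$. Suppose that Player 1 chooses between two subtrees for which it holds, with summands $p,p'$ and $q,q'$. The new first summand is $1-(1-p)(1-q)$. The new second summand is at least $p'q'\geq(1-p)(1-q)$. The case of Player 2 is symmetric. But along an implementing sequence both summands would tend to $0$.
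\end{proof}

For part (b), the uniform distribution is the only draw. Fix normalized problems $C$ and $C'$, with uniform distributions $\mu,\mu'$ and Pareto frontiers $E,E'$. Order each frontier by the first coordinate. For $z\in E$ put
\[
a(z)=\mu(x_1\leq z_1),\qquad b(z)=\mu(x_2\leq z_2),
\]
and define $a$ and $b$ on $E'$ in the same way using $\mu'$.

Let $\Lambda\subset E\times E'$ be the set of attainable pairs of frontier points. By (R1) and (R2), it is compact and closed under entrywise maxima and minima. By (R3), it contains all pairs with $a(c)=a(c')$ and all pairs with $b(c)=b(c')$. Call $(z,z')\in\Lambda$ \emph{extreme for $(C,C')$} if no $(x,x')\in\Lambda$ has $x>z$ and $x'<z'$. Extreme pairs for $(C',C)$ are defined by exchanging the problems.

The idea is that no game can improve on an extreme pair, and that for a two-move game this statement is an inequality between areas.

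\begin{lemma}\label{lem:test}
Let $(z,z')$ be extreme for $(C,C')$. For all $(c,c')\in\Lambda$ with $c'\leq z'$,
\begin{equation}\label{eq:T1}
\mu(x_1>c_1,\ x_2<z_2)\leq\mu'(x_1>c'_1,\ x_2<z'_2),
\end{equation}
and for all $(d,d')\in\Lambda$ with $d\geq z$,
\begin{equation}\label{eq:T2}
\mu'(x_2>d'_2,\ x_1<z'_1)\leq\mu(x_2>d_2,\ x_1<z_1).
\end{equation}
\end{lemma}
\begin{proof}
We first show that every attainable pair $(X,X')$ satisfies
\begin{equation}\label{eq:nogap}
\Pr(X_1>z_1)+\Pr(X'_2>z'_2)\leq1.
\end{equation}
If not, there are frontier points $w>z$ and $w'<z'$ and a game whose value $V$ satisfies $\Pr_C(V_1>w_1)+\Pr_{C'}(V_2>w_2')>1$. By \eqref{eq:menu}, suitable menu games $Z^N$ over this game give Player 1 more than $w_1$ on $C$, and give Player 2 more than $w'_2$ on $C'$, with probability tending to $1$. Take matched pairs $(w,\hat w')$ and $(\hat w,w')$, attained by sequences of games $G_N$ and $\hat G_N$. Consider $Z^N\vee_2G_N\vee_1\hat G_N$.

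On $C$, the value of $Z^N\vee_2G_N$ is asymptotically at least $w$ in both coordinates, so it concentrates around $w$. The whole game then concentrates around $\max(w,\hat w)$. On $C'$, the value of the whole game is asymptotically at least $w'$ in both coordinates, so it concentrates around $w'$. Thus $(\max(w,\hat w),w')\in\Lambda$, contradicting extremality. This proves \eqref{eq:nogap}.

Inequality \eqref{eq:T1} is trivial if $z=e_1$ or $z'=e_2$, so assume otherwise. Suppose first that $c'<z'$. Take $(d,d')\in\Lambda$ with $d>z$. Let $Y\sim\mu$ and $Y'\sim\mu'$, and consider the attainable pair
\[
X=Y\vee_1c\vee_2d,\qquad X'=Y'\vee_1c'\vee_2d'.
\]
If $Y_1>c_1$ and $Y_2<d_2$, then $X=d$, and so $X_1>z_1$. If $Y'_1<c'_1$ or $Y'_2>z'_2$, then $X'_2>z'_2$, because $c'_2>z'_2$. Hence \eqref{eq:nogap} gives
\[
\mu(x_1>c_1,\ x_2<d_2)\leq\mu'(x_1>c'_1,\ x_2<z'_2).
\]
Letting $d$ decrease to $z$ proves \eqref{eq:T1}. If $c'=z'$, apply this case to the entrywise minimum of $(c,c')$ and a matched pair $(w,w')$ with $w'<z'$, and let $w'$ increase to $z'$.

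Exchanging both the players and the problems preserves extremality and turns \eqref{eq:T1} into \eqref{eq:T2}.
\end{proof}

\begin{proposition}\label{pro:pair}
Let $s_1+s_2+\sqrt{s_1s_2}\leq1$ and $C\neq C'$. Let $y\in E$ and $z'\in E'$ satisfy $b(y)\geq1-s_2$ and $a(z')\geq1-s_1$. Then $(z,z')\in\Lambda$ for some $z\geq y$.
\end{proposition}
\begin{proof}
Define
\[
z=\max\{x:(x,z')\in\Lambda\},\quad u=\min\{x:(x,z')\in\Lambda\},\quad v'=\max\{x':(z,x')\in\Lambda\},
\]
and assume by way of contradiction that $z<y$. Since $\Lambda$ is closed under maxima and minima, $(z,z')$ is extreme for $(C,C')$, while $(z',u)$ and $(v',z)$ are extreme for $(C',C)$. Put
\begin{gather*}
\Delta=\mu(x_1>u_1,\ x_2>z_2),\qquad\Delta'=\mu'(x_1>z'_1,\ x_2>v'_2),\\
\alpha=a(z)-a(z'),\qquad\beta=b(z')-b(z),\qquad\gamma=a(z')+b(z)-1.
\end{gather*}
As $b(z)>b(y)$, we have $\gamma>1-s_1-s_2\geq\sqrt{s_1s_2}$. Four applications of Lemma \ref{lem:test} give
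\begin{align*}
a(z')-a(u)&\leq\Delta&&\text{by \eqref{eq:T1} at $(z,z')$, with the pair $(u,z')$},\\
b(z)-b(v')&\leq\Delta'&&\text{by \eqref{eq:T2} at $(z,z')$, with the pair $(z,v')$},\\
\beta&\leq\Delta&&\text{by \eqref{eq:T2} at $(z',u)$, with the pair $(z',z)$},\\
\alpha&\leq\Delta'&&\text{by \eqref{eq:T1} at $(v',z)$, with the pair $(z',z)$}.
\end{align*}
For example, in the first line the two sides of \eqref{eq:T1} are $1-a(u)-\Delta$ and $1-a(z')$.

The rectangles $R_0=[0,u_1]\times[0,z_2]$, $R_1=[u_1,z_1]\times[0,z_2]$ and $R_2=[0,u_1]\times[z_2,u_2]$ are contained in $C$. The part of $C$ measured by $\Delta$ is contained in $[u_1,z_1]\times[z_2,u_2]$. Comparing areas gives $\Delta\,\mu(R_0)\leq\mu(R_1)\mu(R_2)$. The same holds in $C'$ for the rectangles $R'_0,R'_1,R'_2$ defined with $z',v'$ in place of $u,z$. By the four inequalities above,
\begin{align*}
\mu(R_0)&=a(u)+b(z)-1+\Delta\geq\gamma,&\mu'(R'_0)&=a(z')+b(v')-1+\Delta'\geq\gamma,\\
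\mu(R_1)&=a(z)-a(u)-\Delta\leq\alpha,&\mu'(R'_1)&=a(v')-a(z')-\Delta'\leq1-a(z),\\
\mu(R_2)&=b(u)-b(z)-\Delta\leq1-b(z'),&\mu'(R'_2)&=b(z')-b(v')-\Delta'\leq\beta.
\end{align*}
In particular $\alpha,\beta\geq0$. So $1-b(z')\leq1-b(z)\leq s_2$ and $1-a(z)\leq1-a(z')\leq s_1$. It follows that $\Delta\gamma\leq\alpha s_2$ and $\Delta'\gamma\leq\beta s_1$, and therefore
\[
\Delta\gamma^2\leq\alpha\gamma s_2\leq\Delta'\gamma s_2\leq\beta s_1s_2\leq\Delta s_1s_2.
\]
Since $\gamma^2>s_1s_2$, we get $\Delta=0$, and then $\beta=\Delta'=\alpha=0$.

Now $\Delta=0$ means that $u=z$. So $(z,z')$ is extreme for $(C,C')$, and $(z',z)$ is extreme for $(C',C)$. Moreover $a(z)=a(z')$ and $b(z)=b(z')$, so both $\mu([0,z_1]\times[0,z_2])$ and $\mu'([0,z'_1]\times[0,z'_2])$ equal $\gamma>0$.

Take any pair with $a(c)=a(c')\leq a(z)$. Applying \eqref{eq:T1} in both directions gives
\[
1-a(z)+\gamma\Big(1-\frac{c_1}{z_1}\Big)=1-a(z')+\gamma\Big(1-\frac{c'_1}{z'_1}\Big),
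\]
so $c_1/z_1=c'_1/z'_1$. Rescale the two problems so that $z=z'=(1,1)$. Both then have area $1/\gamma$, and for every $s\leq1$ their parts in $\{x_1\leq s\}$ have equal areas. Hence they coincide on $\{x_1\leq1\}$. In the same way, \eqref{eq:T2} shows that they coincide on $\{x_2\leq1\}$. These two regions cover both problems. So $C$ and $C'$ are rescalings of one another. As they are normalized, $C=C'$, a contradiction.
\end{proof}

\begin{proof}[Proof of part (b)]
For a normalized $C\in\D$, the frontier points with $a\geq1-s_1$ and $b\geq1-s_2$ form an arc that contains $\phi(C)$. Its endpoints are continuous in $C$. Take the solutions $\phi_k$ of Lemma \ref{lem:adm}, and whenever $\phi_k(C)$ lies beyond an endpoint of the arc, replace it by that endpoint. The new solutions are continuous and still converge to $\phi$.

By Proposition \ref{pro:pair}, with $y=\phi_k(C)$ and $z'=\phi_k(C')$, each $\phi_k$ satisfies the hypothesis of Proposition \ref{pro:patch} with $j=1$ and $i=2$. Let $\K_k$ be increasing compact sets that exhaust the normalized problems in $\D$. Let $T_k$ be the game form that Proposition \ref{pro:patch} gives for $\phi_k$ on $\K_k$, with $\varepsilon=1/k$. The sequence $(T_k)$ implements $\phi$.
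\end{proof}

\section{Discussion}

\textbf{1. The two-player case.} Theorem \ref{th:two} is not a characterization. We do not know which solutions between its two conditions are implementable. Also, the trees in part (b) are not complete. The draws of Lemma \ref{lem:source} are not uniform, and the proof of Proposition \ref{pro:pair} relies on uniformity.

\medskip\noindent
\textbf{2. The size of the games.} For a continuous solution and $m\geq3$, Proposition \ref{pro:uniform} gives a single finite game that is accurate on a whole compact family of problems. The proof uses compactness and gives no bound on the depth. It would be interesting to know which solutions can be implemented with accuracy $\varepsilon$ by trees of size polynomial in $1/\varepsilon$.

\medskip\noindent
\textbf{3. The assumptions on the feasible set.} The proof of Theorem \ref{th:alt} uses only that the distribution of the leaves has a log-concave density whose support is compact, except for the appeal to Lemma \ref{lem:eff}. The two-player theorem of \cite{AB} does not need convexity, and we do not know whether convexity can be dropped for $m\geq3$. Theorem \ref{th:main} uses strict comprehensiveness, which makes one player's best outcome worthless to the others. We leave open whether it extends to problems whose frontiers have flat parts parallel to the axes.

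\end{document}
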